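# Kakei's intertwiners are orthogonal projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kakei constructed operators that intertwine representations of a degenerate double affine Hecke algebra and send Jack polynomials to multivariable Hermite and Laguerre polynomials. We prove this theorem by starting from the map that projects a homogeneous polynomial orthogonally away from the polynomials of lower degree. One integration by parts shows that this map is the intertwiner. No commutator of Dunkl operators is computed or quoted, and Dunkl's commutativity theorem comes out as a corollary. The same principle gives Kakei's shift operators and norm formulas.

## 1. Statement

### Setting

Let $\mathcal P=\mathbb C[x_1,\dots,x_N]$. We treat two cases together. Each has a set of linear forms $\alpha$ with multiplicities $\kappa_\alpha$, and an integer $r$.

- **Case A (Hermite).** The forms are $x_i-x_k$ $(i<k)$, with multiplicity $\beta$, and $r=1$.
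- **Case B (Laguerre).** The forms are $x_i\pm x_k$ $(i<k)$, with multiplicity $\beta$, and $x_i$, with multiplicity $\gamma$. Here $r=2$.

Let $s_\alpha$ be the reflection in the hyperplane $\alpha=0$, and let $\alpha_j$ be the coefficient of $x_j$ in $\alpha$. Write $s_{jk}$ for transpositions and $t_j$ for sign changes. The Dunkl operators $D_j$ and the creation operators $C_j$ are
$$
D_j=\partial_j+\sum_\alpha \kappa_\alpha\alpha_j d_\alpha,\qquad d_\alpha f=\frac{f-s_\alpha f}{\alpha},\qquad C_j=x_j-\tfrac12D_j .
$$

Put $y_j=x_j^r$, $V=\mathbb C[y]\subset\mathcal P$ and $\theta_j=y_j\,\partial/\partial y_j$. On $V$ we have
$$
U_j:=\frac1r\,x_jD_j=\theta_j+\beta\sum_{k\ne j}\frac{y_j}{y_j-y_k}(1-s_{jk}).
$$
In case B this holds because sign changes fix $V$ pointwise and $\frac{x_j}{x_j-x_k}+\frac{x_j}{x_j+x_k}=\frac{2y_j}{y_j-y_k}$. Define
$$
n_j=\frac1r\,C_jD_j,\qquad \xi_j=U_j+\beta\sum_{k<j}s_{jk},\qquad h_j=n_j+\beta\sum_{k<j}s_{jk}.
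$$

The $\xi_j$ are the Cherednik operators. Let $\mathcal H\subset\operatorname{End}V$ be the algebra generated by the $y_j$, the $\xi_j$ and $S_N$, together with the $D_j$ in case A. Kakei's representation $\rho$ and map $\sigma$ are prescribed by $\rho(\xi_j)=h_j$, $\rho(w)=w$ for $w\in S_N$, and
$$
\begin{aligned}
\text{A:}\quad&\rho(x_j)=\sqrt2\,C_j,\quad \rho(D_j)=D_j/\sqrt2,&&\sigma f=f(\sqrt2\,C_1,\dots,\sqrt2\,C_N)\cdot1;\\
\text{B:}\quad&\rho(y_j)=C_j^2,&&\sigma f=f(C_1^2,\dots,C_N^2)\cdot 1,
\end{aligned}
$$
where $f=f(y)\in V$. His creation and annihilation operators are $\sqrt2\,C_j$ and $D_j/\sqrt2$.

Call the parameters *admissible* if $\beta\ge0$ and $\gamma>-\frac12$. For these, put
$$
\langle f,g\rangle=\langle f,g\rangle_\beta=\int_{\mathbb R^N}f\bar g\,\omega\,dx,\qquad \omega=e^{-|x|^2}\prod_\alpha|\alpha|^{2\kappa_\alpha}.
$$

Partitions have at most $N$ parts. Write $\mu\le\lambda$ if $\mu_1+\dots+\mu_m\le\lambda_1+\dots+\lambda_m$ for all $m\le N$. As in [vD], equal size is not required. Let $\eta^+$ be the decreasing rearrangement of $\eta\in\mathbb Z_{\ge0}^N$, and set
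$$
V_\lambda=\operatorname{span}\{y^\eta:\eta^+\le\lambda\},\qquad V_{<\lambda}=\sum_{\mu<\lambda}V_\mu .
$$
A superscript $+$ or $-$ on a space denotes its symmetric or antisymmetric part. Let $m_\lambda(y)$ be the monomial symmetric polynomial. We use Kakei's definitions:

- $P_\lambda=P_\lambda^\beta$ is the element of $m_\lambda+V^+_{<\lambda}$ orthogonal to $V^+_{<\lambda}$. It is the Hermite polynomial $H_\lambda$ in case A and the Laguerre polynomial $L_\lambda$ in case B.
- The Jack polynomial $J_\lambda$ is the homogeneous element of $m_\lambda+V^+_{<\lambda}$ that is an eigenfunction of
$$
S=\sum_j\theta_j^2+\beta\sum_{j<k}\frac{y_j+y_k}{y_j-y_k}(\theta_j-\theta_k).
$$

### The theorems

The main result of [K] consists of its Theorems 2.4 and 2.9, with Propositions 2.6 and 2.11. There $\beta$ is a non-negative integer.

**Theorem 1.**

**(a)** *For all complex $\beta,\gamma$, the $C_j$ commute, and $Wf=f(C_1,\dots,C_N)\cdot1$ defines a bijection of $\mathcal P$ with*
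$$
Wx_j=C_jW,\qquad WD_j=D_jW,\qquad Ws_\alpha=s_\alpha W. \tag{1}
$$
*The map $\sigma$ is a bijection of $V$, the prescription $\rho$ extends to a representation of $\mathcal H$, and*
$$
\sigma(Qf)=\rho(Q)\,\sigma(f)\qquad(Q\in\mathcal H,\ f\in V).
$$

**(b)** *For admissible parameters, $WJ_\lambda=P_\lambda$. That is, $H_\lambda=2^{-|\lambda|/2}\sigma J_\lambda$ in case A and $L_\lambda=\sigma J_\lambda$ in case B.*

Kakei's principal application is to shift operators [K, 4.6–4.11], and we prove that too. Put $\delta=(N-1,\dots,1,0)$ and
$$
X=\prod_{i<j}(y_i-y_j),\qquad Y_\pm=\prod_{i<j}(h_i-h_j\pm\beta),\qquad G=X^{-1}Y_+,\qquad \hat G=Y_-X .
$$
These definitions correct a sign misprint in [K]; see §5.

**Theorem 2.** *Let the parameters be admissible.*

**(a)** *The $h_j$ commute on $V$, and the $P_\lambda$ are pairwise orthogonal.*

**(b)** *$G$ and $\hat G$ preserve $V^+$, and $\langle Gf,g\rangle_{\beta+1}=\langle f,\hat Gg\rangle_\beta$ for $f,g\in V^+$.*

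**(c)** *With $c^\pm_\lambda=\prod_{i<j}\bigl(\lambda_i-\lambda_j+(\beta+1)(j-i)\pm\beta\bigr)$,*
$$
GP^\beta_{\lambda+\delta}=c^-_\lambda P_\lambda^{\beta+1},\qquad \hat GP_\lambda^{\beta+1}=c^+_\lambda P^\beta_{\lambda+\delta}.
$$

**(d)** *If $\beta$ is an integer and $\ell=\lambda+\beta\delta$, then*
$$
\langle P_\lambda,P_\lambda\rangle=|S_N\ell|\,\prod_i q(\ell_i)\prod_{i<j}\prod_{b=0}^{\beta-1}\frac{\ell_i-\ell_j+b}{\ell_i-\ell_j-b}.
$$
*Here $q(m)=\sqrt\pi\,2^{-m}m!$ in case A and $q(m)=m!\,\Gamma(m+\gamma+\frac12)$ in case B. The orbit size $|S_N\ell|$ equals $N!$ when $\beta\ge1$.*

### Previous proofs

I know of two routes to Theorem 1.

1. **Generators and relations** [K]. Dunkl's theorem $[D_i,D_j]=0$ [D1] and the formulas for $[D_i,x_j]$ show that $\rho$ is a representation. One then puts elements of the algebra in normal order and applies them to $1$. Feigin, Hallnäs and Veselov [FHV, §6] explain the type A correspondence by an automorphism of the rational Cherednik algebra.

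2. **The heat operator**, developed by Lassalle [L], Baker and Forrester [BF2] and Rösler [R]. This is the shortest route I know. With $\Delta=\sum D_j^2$, one first proves $[D_i,D_j]=0$ and $[\Delta,x_j]=2D_j$. It then follows in a few lines that $e^{-\Delta/4}$ satisfies (1).

On both routes the work lies in the commutation relations. Proofs of Dunkl's theorem by direct computation, by Koszul complexes and by degeneration from the trigonometric case are listed in [RV, §2.2]. For part (b), both routes also need integration by parts (Lemma 1 below) or the related Macdonald–Dunkl identity [D2]. The arguments in [K] and [R, §3] further use the joint spectrum of the Cherednik operators on nonsymmetric Jack polynomials.

Kakei proves Theorem 2 by adapting the shift method of Opdam, Heckman, Cherednik and Macdonald (see [O], [Ki]). Other proofs of the norm formulas are in [BF1] and [vD].

### What is new

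The statements are known. The contribution is a proof that drops most of the earlier ingredients.

- Theorem 1(a) is deduced from **Lemma 1 alone**, an identity the earlier proofs need anyway for part (b). We do not use Dunkl's theorem, the commutators $[D_i,x_j]$ and $[\Delta,x_j]$, a presentation of the algebra, or normal ordering.
- Theorem 1(b) needs only a geometric series in addition. It uses no Cherednik operators, nonsymmetric Jack polynomials or eigenvalue formulas.
- In Theorem 2, the short Step 4 replaces Lemma 4.3 and all of Appendix A of [K].

The projection we use is the analogue of the Wick product [J]. That $e^{-\Delta/4}$ equals this projection is a known consequence of Dunkl theory [R, §3]. It is also known that creation operators defined by such projections commute for general measures [ABD]. The step I have not seen elsewhere is to start from the projection and deduce the Dunkl-operator identities from it.

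The principle used throughout is the following. For subspaces $F,F'$ and an operator $T$ with adjoint $T^*$,
$$
T^*F'\subset F\quad\Longrightarrow\quad T(F^\perp)\subset F'^{\perp}. \tag{$*$}
$$

## 2. Proof of Theorem 1(a)

**Lemma 1** (Dunkl [D3])**.** *For admissible parameters, $\langle D_jf,g\rangle=2\langle f,C_jg\rangle$ for all $f,g\in\mathcal P$.*

*Proof.* Write $I(F)=\int F\omega\,dx$. First let all $\kappa_\alpha\ge1$, so that $\omega$ is $C^1$ and each $\omega/\alpha$ is continuous. Integration by parts gives
$$
I(g\,\partial_jf+f\,\partial_jg)=2I(x_jfg)-2\sum_\alpha\kappa_\alpha\alpha_j\,I(fg/\alpha).
$$
The reflection $s_\alpha$ fixes $\omega$ and changes the sign of $(g\,s_\alpha f+f\,s_\alpha g)/\alpha$. Hence
$$
I(g\,d_\alpha f+f\,d_\alpha g)=2I(fg/\alpha).
$$
Multiply this by $\kappa_\alpha\alpha_j$, sum over $\alpha$, and add to the first identity:
$$
I(g\,D_jf+f\,D_jg)=2I(x_jfg).
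$$
Both sides are holomorphic for $\operatorname{Re}\beta>0$, $\operatorname{Re}\gamma>-\frac12$, and continuous as $\beta\downarrow0$. So the identity holds for all admissible parameters. Now replace $g$ by $\bar g$. ∎

Let the parameters be admissible, and let $\mathcal P_{<n}$ be the space of polynomials of degree less than $n$. For $f$ homogeneous of degree $n$, define
$$
\Pi f=\text{the unique element of } f+\mathcal P_{<n}\text{ orthogonal to }\mathcal P_{<n}.
$$
Extend $\Pi$ linearly. It preserves top-degree parts, so it is a bijection of $\mathcal P$, and $\Pi1=1$.

In each row of the following table, $T$ raises degree by at most $d$ and has leading homogeneous part $T_0$. Its adjoint $T^*$ raises degree by at most $-d$.

| $T$ | $T_0$ | $d$ | $T^*$ |
|---|---|---|---|
| $C_j$ | $x_j$ | $1$ | $\frac12D_j$ |
| $D_j$ | $D_j$ | $-1$ | $2C_j$ |
| $s_\alpha$ | $s_\alpha$ | $0$ | $s_\alpha$ |

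Let $f$ be homogeneous of degree $n$. Then $T\Pi f$ lies in $T_0f+\mathcal P_{<n+d}$. By $(*)$ it is orthogonal to $\mathcal P_{<n+d}$, since $T^*\mathcal P_{<n+d}\subset\mathcal P_{<n}$. Therefore
$$
T\,\Pi f=\Pi\,T_0f .
$$
Thus $\Pi$ satisfies the three identities (1). In particular the operators $C_j=\Pi x_j\Pi^{-1}$ commute, and $\Pi f=f(C)\,\Pi1=Wf$.

For complex parameters, define $Wx^\eta=C_1^{\eta_1}\cdots C_N^{\eta_N}\cdot1$. This map still preserves top-degree parts, so it is bijective. Applied to a fixed monomial, each identity in (1) is polynomial in $(\beta,\gamma)$. So (1), and with it the commutativity of the $C_j$, holds for all parameters.

By (1), $W^{\pm1}$ preserve $V$, since in case B they commute with the sign changes. Also by (1),
$$
WU_jW^{-1}=n_j,\qquad W\xi_jW^{-1}=h_j\qquad\text{on }V. \tag{2}
$$
In case B, $\sigma=W|_V$. In case A, $\sigma=WZ$ with $(Zf)(x)=f(\sqrt2x)$, and conjugation by $Z$ multiplies $x_j$ by $\sqrt2$, divides $D_j$ by $\sqrt2$, and fixes permutations. In both cases the homomorphism $Q\mapsto\sigma Q\sigma^{-1}$ takes the values prescribed for $\rho$ on the generators. ∎

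## 3. Proof of Theorem 1(b)

**Lemma 2.** *$U_jV_\lambda\subset V_\lambda$ and $(n_j-U_j)V_\lambda\subset V_{<\lambda}$.*

*Proof.* Summing a geometric series gives
$$
\frac{y_j}{y_j-y_k}(1-s_{jk})\,y_j^ay_k^b=
\begin{cases}
\ \ \sum_{b<c\le a}y_j^cy_k^{a+b-c},&a\ge b,\\[2pt]
-\sum_{a<c\le b}y_j^cy_k^{a+b-c},&a<b.
\end{cases}\tag{3}
$$
So this operator sends $y^\eta$ to a combination of monomials $y^\nu$ with $\nu$ on the segment from $\eta$ to $s_{jk}\eta$. The sum of the $m$ largest coordinates is a convex symmetric function, so $\nu^+\le\eta^+$. At interior points $\nu^+<\eta^+$, because $\sum\nu_i^2<\sum\eta_i^2$. This proves the first claim.

Let $F_\mu=\operatorname{span}\{x^\nu:\nu^+\le\mu\}$, and define $F_{<\mu}$ likewise. Up to constants, each term of $x_jD_j$ is diagonal on monomials, or is the operator (3) in the variables $x$, or is its conjugate by $t_k$. So $x_jD_j$ preserves $F_\mu$. Dividing a monomial by $x_j$ strictly lowers $\nu^+$, so $D_jF_\mu\subset F_{<\mu}$.

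Finally, $n_j-U_j=-D_j^2/(2r)$ preserves $V$ by (2). It therefore maps $V_\lambda$ into $V\cap F_{<r\lambda}=V_{<\lambda}$. ∎

As in [UW], we look only at the first two power sums. For symmetric $f$ we have $U_jf=\theta_jf$ and $s_{jk}\theta_jf=\theta_kf$. Hence
$$
\sum_jU_j=\sum_j\theta_j,\qquad \sum_jU_j^2=S\qquad\text{on }V^+. \tag{4}
$$

The operators $\sum n_j$ and $\sum n_j^2$ commute with $S_N$ and are self-adjoint by Lemma 1. They preserve $V_\lambda^+$ and $V^+_{<\lambda}$ by Lemma 2. By $(*)$ they preserve the orthogonal complement of $V^+_{<\lambda}$ in $V^+_\lambda$, which is the line $\mathbb CP_\lambda$.

By (2) and (4), the symmetric polynomial $W^{-1}P_\lambda$ is thus an eigenfunction of both $\sum\theta_j$ and $S$. The first property makes it homogeneous. It is therefore the top-degree part of $P_\lambda$, and lies in $m_\lambda+V^+_{<\lambda}$. The second property then says that it is $J_\lambda$. ∎

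This completes the proof of the main theorem.

## 4. Proof of Theorem 2

All operators now act on $V$. The $h_j$ are self-adjoint by Lemma 1 and preserve each $V_\lambda$ by Lemma 2. Put $s_i=s_{i,i+1}$ and $M=N(N-1)/2$.

**Step 1: the $h_j$ commute.** We use Heckman's argument [O, §2.3]. By (3) and Lemma 2, modulo $V_{<\eta^+}$,
$$
h_jy^\eta\equiv e_j(\eta)\,y^\eta+\beta\sum_{k<j,\ \eta_k<\eta_j}s_{jk}y^\eta-\beta\sum_{k>j,\ \eta_k>\eta_j}s_{jk}y^\eta, \tag{5}
$$
where
$$
e_j(\eta)=\eta_j+\beta\,\#\{k:\eta_k<\eta_j\}+\beta\,\#\{k<j:\eta_k=\eta_j\}.
$$
Every transposition in (5) moves a larger exponent to the left, so it increases $\eta$ lexicographically.

List the monomials by degree, then by lexicographically increasing $\eta^+$, then by lexicographically decreasing $\eta$. Each $h_j$ preserves the span of every initial segment of this list. By $(*)$, all the $h_j$ are diagonal in the resulting Gram–Schmidt basis. Hence they commute.

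Let $\varphi_\lambda(f)$ be the coefficient of $y_1^{\lambda_N}\cdots y_N^{\lambda_1}$ in $f$. This exponent is the lexicographically least rearrangement of $\lambda$, so no transposition in (5) produces it. Thus
$$
\varphi_\lambda(h_jf)=(\lambda+\beta\delta)_{N+1-j}\;\varphi_\lambda(f)\qquad(f\in V_\lambda). \tag{6}
$$

**Step 2: orthogonality.** Conjugation by $S_N$ permutes the $n_j$. So, directly from the definition of $h_j$,
$$
h_{i+1}=s_ih_is_i+\beta s_i,\qquad s_ih_j=h_js_i\quad(j\ne i,i+1). \tag{7}
$$
By (7) and Step 1, $s_i$ commutes with $h_i+h_{i+1}$ and with $h_ih_{i+1}$. Hence, for $p\in\mathbb C[u_1,\dots,u_N]$,
$$
s_ip=p\quad\Longrightarrow\quad s_i\,p(h)=p(h)\,s_i. \tag{8}
$$

For real $t$, the operator $\prod_j(t+h_j)$ is therefore self-adjoint and preserves every $V^+_\mu$. By $(*)$ it has $P_\lambda$ as an eigenvector. By (6) the eigenvalue is $\prod_j(t+\lambda_j+\beta\delta_j)$. This polynomial in $t$ determines $\lambda$, since $\lambda+\beta\delta$ is weakly decreasing. So the $P_\lambda$ are pairwise orthogonal, which proves (a).

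**Step 3: $Y_\pm V^\pm\subset V^\mp$.** Suppose $s_if=\varepsilon f$ with $\varepsilon=\pm1$. By (7),
$$
(h_i-h_{i+1}+\varepsilon\beta)f=(1-\varepsilon s_i)h_if,
$$
and $s_i$ acts on the right side by $-\varepsilon$. The product of the remaining factors of $Y_\varepsilon$ is symmetric in $h_i,h_{i+1}$, so it commutes with $s_i$ by (8). Hence $s_iY_\varepsilon f=-\varepsilon Y_\varepsilon f$.

**Step 4: $Y_+:V^+\to V^-$ and $Y_-:V^-\to V^+$ are adjoint.** Fix $f\in V^+$ and $g\in V^-$, and put $\Lambda(p)=\langle p(h)f,g\rangle$.

If $s_ip=p$, then $p(h)f$ is $s_i$-invariant by (8), so $\Lambda(p)=0$. Applying this to $p+s_ip$ gives $\Lambda(s_ip)=-\Lambda(p)$ for every $p$. Hence $\Lambda(wp)=\operatorname{sgn}(w)\Lambda(p)$ for all $w\in S_N$.

The order-reversing permutation has sign $(-1)^M$. It sends $\prod_{i<j}(u_i-u_j+\beta)$ to $(-1)^M\prod_{i<j}(u_i-u_j-\beta)$, a symmetry also used in [Ki] and [K]. Therefore
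$$
\langle Y_+f,g\rangle=\langle Y_-f,g\rangle=\langle f,Y_-g\rangle. \tag{9}
$$

Multiplication by $X$ is a bijection $V^+\to V^-$, and $\langle f_1,f_2\rangle_{\beta+1}=\langle Xf_1,Xf_2\rangle_\beta$. So Step 3 and (9) prove (b).

**Step 5: the shift relations.** The sum of the $m$ largest coordinates is subadditive, so $Xm_\mu\in V^-_{\mu+\delta}$. The lexicographically leading term of $Xm_\mu$ is $y^{\mu+\delta}$. Thus the $Xm_\mu$ are unitriangular with respect to the basis of alternants of $V^-$. With $\tau=\lambda+\delta$, this gives
$$
XV^+_\lambda=V^-_\tau,\qquad XV^+_{<\lambda}=V^-_{<\tau}.
$$

Consequently, for $\langle\ ,\ \rangle_\beta$, the polynomial $A=XP^{\beta+1}_\lambda$ spans the orthogonal complement of $V^-_{<\tau}$ in $V^-_\tau$. Likewise $P^\beta_\tau$ spans the orthogonal complement of $V^+_{<\tau}$ in $V^+_\tau$. The operators $Y_\pm$ preserve $V_\tau$ and $V_{<\tau}$, so (9) and $(*)$ give
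$$
Y_+P^\beta_\tau\in\mathbb CA,\qquad Y_-A\in\mathbb CP^\beta_\tau .
$$

Now $\varphi_\tau(P^\beta_\tau)=1$ and $\varphi_\tau(A)=(-1)^M$. By (6), $\varphi_\tau\circ Y_\pm=(-1)^Mc^\mp_\lambda\,\varphi_\tau$ on $V_\tau$. Hence $Y_+P^\beta_\tau=c^-_\lambda A$ and $Y_-A=c_\lambda^+P^\beta_\tau$, which is (c).

**Step 6: norms.** Take $f=P^\beta_{\lambda+\delta}$ and $g=P^{\beta+1}_\lambda$ in (b). Since $c^-_\lambda>0$, part (c) gives
$$
\|P^{\beta+1}_\lambda\|^2_{\beta+1}=\frac{c^+_\lambda}{c^-_\lambda}\,\|P^\beta_{\lambda+\delta}\|_\beta^2 .
$$
For integer $\beta$, iterate this down to parameter $0$. The vector $\ell=\lambda+\beta\delta$ is unchanged under $(\lambda,\beta)\mapsto(\lambda+\delta,\beta-1)$. The step from $b+1$ to $b$ therefore contributes $\prod_{i<j}(\ell_i-\ell_j+b)/(\ell_i-\ell_j-b)$.

At parameter $0$ the weight is a product of one-variable weights, and
$$
P^0_\ell=\sum_{\eta\in S_N\ell}\ \prod_ip_{\eta_i}(y_i).
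$$
Here $p_m$ is the classical monic Hermite or Laguerre polynomial, of squared norm $q(m)$. The summands are orthogonal, so $\|P_\ell^0\|_0^2=|S_N\ell|\prod_iq(\ell_i)$. This proves (d). ∎

## 5. Remarks

**Dunkl's theorem.** The $C_j$ commute, so their adjoints $\frac12D_j$ commute. By polynomiality this holds for all parameters. The proof of (1) applies to any finite reflection group with invariant multiplicities, so it proves $[D_i,D_j]=0$ in that generality.

**Raising operators.** By Theorem 1, any identity $QJ_\lambda=cJ_\mu$ with $Q\in\mathcal H$ gives $\rho(Q)\sigma J_\lambda=c\,\sigma J_\mu$. This is how [K, §3] transfers the raising operators of Kirillov and Noumi [KN]. Their theorem on Jack polynomials is quoted in [K], and is neither used nor reproved here.

**The printed formulas of [K].** The arXiv text builds $G$ from $\prod_{i<j}(\beta-h_i+h_j)$. Since $h_j1=\beta(j-1)$, that operator sends $1$ to a nonzero constant when $\beta>0$. For $N\ge2$ it therefore does not map $V^+$ to $V^-$.

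Reversing the sign of $h_i-h_j$ in both of Kakei's products gives our $Y_\pm$. His constants $c^{(\beta+1)}_\lambda$ and $\tilde c^{(\beta+1)}_\lambda$ are then exactly $c^-_\lambda$ and $c_\lambda^+$. The adjointness identity also holds with his printed signs, because (9) gives $\langle Y_-f,g\rangle=\langle f,Y_+g\rangle$ as well.

His norm formulas are Theorem 2(d) with $b=\beta-k$. At $\beta=0$, his factor $N!$ should be the orbit size.
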